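\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Undecidability of the Kodaira-Spencer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether an almost complex Hodge number depends on the metric. This holds for both the Hermitian and the almost K\"ahler version of the question of Kodaira and Spencer, on a single closed symplectic manifold. For left-invariant structures on nilmanifolds, the question contains the existence problem for rational points on every projective variety.
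\end{abstract}

\section{Introduction}

Let $(M,J)$ be a compact almost complex manifold of real dimension $2n$, and let $\dbar$ be the part of $d$ of bidegree $(0,1)$. A Hermitian metric determines an adjoint $\dbar^*$ and an elliptic operator $\dbar\dbar^*+\dbar^*\dbar$. Its kernel on $(p,q)$-forms is
$$\mathcal H^{p,q}=\ker\dbar\cap\ker\dbar^*,$$
and the Hodge number $h^{p,q}$ is the dimension of this space. The metric is almost K\"ahler if its fundamental form is closed. If $J$ is integrable, $h^{p,q}$ is the dimension of a Dolbeault group, so the metric plays no role. Problem 20 of Hirzebruch's list \cite{Hir} asks about the remaining case.

\begin{q}[Kodaira-Spencer]\label{KS}
Given $(M,J)$, does $h^{p,q}$ take the same value for all Hermitian metrics?
\end{q}

The answer is yes for $q=0$ and $q=n$, and Serre duality $h^{p,q}=h^{n-p,n-q}$ holds for every metric \cite{CZ}. Holt and Zhang found the first negative answer, for $h^{0,1}=h^{2,1}$ on the Kodaira-Thurston manifold \cite{HZ1}. They then showed that this number varies even among almost K\"ahler metrics \cite{HZ2}. In dimension $4$ the number $h^{1,1}$ is an almost K\"ahler invariant \cite{HZ1}, but it can depend on the Hermitian metric \cite{TT1}. Some six-dimensional examples are computed in \cite{TT2}, and \cite{Zh} surveys the subject.

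So the answer depends on $J$. In \cite{HZ1,HZ2} it is found by Fourier analysis, which leads to counting lattice points on a conic. One would like a method that works for every explicitly given structure.

\begin{q}\label{method}
Is there a procedure which, given an explicit $(M,J)$ and a bidegree, answers Question \ref{KS} or its almost K\"ahler version?
\end{q}

We show that there is none. The conic of \cite{HZ1,HZ2} can be replaced by an arbitrary Diophantine equation.

\begin{thm}\label{main}
Let $\mathcal S\subset\mathbb N$ be recursively enumerable. There are a compact symplectic nilmanifold $(M^{2n},\omega)$ and an algorithm assigning to each $a\in\mathbb N$ an $\omega$-compatible almost complex structure $J_a$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $a\notin\mathcal S$, then $h^{n,2}=h^{0,n-2}=0$ for every Hermitian metric on $(M,J_a)$.
\item If $a\in\mathcal S$, then $h^{n,2}=h^{0,n-2}$ is unbounded as the metric ranges over the almost K\"ahler metrics on $(M,J_a)$.
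\end{enumerate}
In a fixed left-invariant frame, the entries of $J_a$ are polynomials in $\sin 2\pi x_0$ with coefficients in $\Q(\pi)$, where $x_0:M\to\R/\Z$ is a fixed coordinate.
\end{thm}

For structures given in this form, local properties such as integrability can be checked by a finite computation. Taking $\mathcal S$ to be the halting set, we see that metric independence cannot.

\begin{cor}\label{cor}
There is a closed symplectic manifold on which Question \ref{KS} for $h^{0,n-2}$ is algorithmically undecidable, and so is its almost K\"ahler version. On this manifold there is a compatible almost complex structure for which $h^{0,n-2}$ is metric independent if and only if ZFC is consistent, and another for which it is metric independent if and only if the Riemann hypothesis holds.
\end{cor}

For the second sentence, let $a$ encode a program that searches for a contradiction in ZFC, or for a counterexample to the arithmetic form of the Riemann hypothesis in \cite{DMR}.

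The examples of \cite{HZ1,HZ2} are left-invariant. In that class we obtain the following.

\begin{thm}\label{rational}
From a homogeneous polynomial $P$ with integer coefficients one can effectively construct a compact $2$-step nilmanifold $M^{2n}$ with a left-invariant almost K\"ahler structure such that:
\begin{enumerate}[label=(\roman*)]
\item if $P$ has no non-trivial rational zero, then $h^{n,2}=0$ for every Hermitian metric;
\item otherwise $h^{n,2}$ is unbounded on the left-invariant almost K\"ahler metrics.
\end{enumerate}
\end{thm}

Taking sums of squares, this covers every projective variety over $\Q$. By \cite{Poo}, an algorithm for rational points on projective varieties would solve Hilbert's tenth problem over $\Q$. The recent preprints \cite{OAI,BB} show that the latter is unsolvable. Granting their result, Question \ref{KS} is undecidable for left-invariant structures too. Our proofs do not use these preprints: the only input from logic to Theorem \ref{main} is the Davis-Putnam-Robinson-Matiyasevich theorem.

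Several ideas come from earlier work. Encoding Diophantine equations in differential equations goes back to Adler \cite{Adl}. Expanding along torus fibres, and rescaling one factor of the metric until a chosen Fourier mode becomes harmonic, is the method of \cite{HZ1,HZ2}. The canonical bundle shifts the Fourier modes, as in the computation of $h^{2,0}$ in \cite{CZ}.

The new difficulty is that we can prescribe only $J$, and must then control every metric. We do so by making the metric-free equation $\dbar\alpha=0$ carry the arithmetic. We construct torus bundles on which a closed $(n,2)$-form can exist only if a certain affine lattice of matrices contains a matrix of rank one. Conversely, a symmetry condition on $J$ turns each such matrix into a harmonic form for an almost K\"ahler metric. Sections \ref{prelim}--\ref{harm} set this up, and Section \ref{solve} proves the two implications and chooses the lattices.

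Finally, we note the limits of the result. It concerns the bidegrees $(n,2)$ and $(0,n-2)$, and $n$ is large. We make no claim about other bidegrees or about low dimensions.

\section{Preliminary definitions}\label{prelim}

Our manifolds are built from the following data.
\begin{enumerate}[label=(D\arabic*)]
\item Linearly independent integer $r\times k$ matrices $X_1,\dots,X_l$, whose columns together span $\R^r$.
\item A real symmetric positive definite $l\times l$ matrix $H_E$ such that
$$G_{ic,i'c'}=\sum_{\alpha,\alpha'}(H_E)_{\alpha\alpha'}(X_\alpha)_{ic}(X_{\alpha'})_{i'c'}$$
is unchanged when $c$ and $c'$ are exchanged.
\item A vector $\tau\in\Z^l$ and a number $\kappa>0$ with $j\kappa\tau\notin\Z^l$ for $j=1,2,3$.
\item The function $s(x)=\frac2\pi\sin2\pi x$. If $H_E^{-1}$ is an integer matrix, we also allow $s(x)=-2x$.
\end{enumerate}
Put $E=\C^l$, $A=\C^r$ and $V=E\oplus A$, and write $u=u_E+u_A$ for $u\in V$. Define
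$$\cL=\Z^l-3\kappa\tau\subset E,\qquad X(\xi)=\sum_\alpha(H_E\xi)_\alpha X_\alpha\quad(\xi\in E).$$
The map $X$ is injective and $0\notin\cL$. The question we shall encode is whether $X(\cL)$ contains a matrix of rank one.

By (D1), the matrix
$$H_A=\Big(\sum_{\alpha,\alpha'}(H_E)_{\alpha\alpha'}X_\alpha X_{\alpha'}^T\Big)^{-1}$$
exists and is positive definite. Let $H=H_E\oplus H_A$, and give $V$ the inner product $\langle u,u'\rangle=u^TH\bar u'$. For $1\le c\le k$, let $\Sigma_c$ be the symmetric integer matrix that exchanges $E$ and $A$ and sends the $\alpha$-th basis vector of $E$ to the $c$-th column of $X_\alpha$. Let $\Sigma_0=H_E^{-1}\oplus0$, and put $S_c=\Sigma_cH$ for $0\le c\le k$.

The $S_c$ are real and self-adjoint, and $S_0$ is the projection onto $E$. For $\xi\in E$, the vectors $S_1\xi,\dots,S_k\xi$ are the columns of $X(\xi)$. For $v\in A$ and $c,c'\geq1$ we have $(S_cS_{c'}v)_i=\sum_{i'}G_{ic,i'c'}(H_Av)_{i'}$. So (D2) and the definition of $H_A$ give
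\begin{equation}\label{S}
S_cS_{c'}v=S_{c'}S_cv,\qquad\sum_{c=1}^kS_c^2v=v\qquad(v\in A,\ 1\le c,c'\le k).
\end{equation}

Fix integer matrices $R_1,\dots,R_5$ forming a basis of the traceless symmetric $3\times3$ matrices. Let $n=k+l+r+9$, and use on $\R^{2n}$ the coordinates
$$x=(x_0,\dots,x_{k+5}),\quad t=(t_0,\dots,t_{k+5}),\quad y,z\in\R^{l+r},\quad y',z'\in\R^3.$$
Regarding $\tau$ as a vector in $\Z^{l+r}$, set
$$\Sigma(x)=s(x_0)\Sigma_0+\sum_{c=1}^kx_c\Sigma_c,\qquad R(x,y)=(\tau\cdot y)I+\sum_{j=1}^5x_{k+j}R_j.$$
Let $\Gamma$ be the group of transformations
$$(x,t,y,z,y',z')\mapsto\big(x+\mathbf x,\ t+\mathbf t,\ y+\mathbf y,\ z+\mathbf z+\Sigma(\mathbf x)y,\ y'+\mathbf y',\ z'+\mathbf z'+R(\mathbf x,\mathbf y)y'\big),$$
where the bold letters are integer vectors, and let $M=\Gamma\backslash\R^{2n}$. If $s$ is periodic then $s(\mathbf x_0)=0$, so the term $\Sigma_0$ does not occur in $\Gamma$. In either case $\Sigma(\mathbf x)$ is an integer matrix depending linearly on $\mathbf x$. Thus $\Gamma$ is a lattice in a $2$-step nilpotent Lie group, and $M$ is a compact nilmanifold.

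The forms $dx,dt,dy,dy'$ and
$$\theta=dz-\Sigma(x)\,dy,\qquad\theta'=dz'-R(x,y)\,dy'$$
are $\Gamma$-invariant and give a coframe on $M$. We define $J$ by declaring the components of
$$\psi=dx+i\,dt,\qquad\phi=dy+4\pi iH\theta,\qquad\phi'=dy'+4\pi i\kappa\,\theta'$$
to be of type $(1,0)$. For $\rho>0$, let $g_\rho$ be the Hermitian metric with fundamental form
$$\omega_\rho=\frac i2\Big(\rho^{-1}\psi_0\wedge\bar\psi_0+\sum_{c\geq1}\psi_c\wedge\bar\psi_c+\sum_{j,j'}(H^{-1})_{jj'}\phi_j\wedge\bar\phi_{j'}+\kappa^{-1}\sum_j\phi_j'\wedge\bar\phi_j'\Big).$$
Since $H$, $\Sigma(x)$ and $R(x,y)$ are symmetric,
$$\omega_\rho=\rho^{-1}dx_0\wedge dt_0+\sum_{c\geq1}dx_c\wedge dt_c+4\pi\sum_jdy_j\wedge dz_j+4\pi\sum_jdy'_j\wedge dz'_j.$$
Hence every $g_\rho$ is almost K\"ahler. When $s$ is linear, $J$ and $g_\rho$ are left-invariant. When $s$ is periodic, $(M,\omega_1)$ depends only on the $X_\alpha$ and $\tau$.

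\section{Constructing equations}\label{eqns}

Write $f^c=\bar\psi_c$, and let $F$ be the span of $f^1,\dots,f^k$. We identify $u\in V$ with the $(0,1)$-form $\sum u_j\bar\phi_j$, and $u'\in U=\C^3$ with $\sum u'_j\bar\phi'_j$. For $g_\rho$, the spaces $E$, $A$, $U$ and the lines $\C f^c$ are mutually orthogonal. Up to one common factor, which we ignore, the inner product on $V$ is the one above, $|f^0|^2=\rho$, and $|f^c|^2=1$ for $c\geq1$.

The structure equations are
\begin{equation}\label{struct}
d\psi=0,\qquad d\phi=-4\pi iH\,d\Sigma\wedge dy,\qquad d\phi'=-4\pi i\kappa\,dR\wedge dy'.
\end{equation}
Let $D_0=\frac1{\pi i}\dbar$, an antiderivation on $(0,*)$-forms. Conjugate \eqref{struct} and use $dx^{0,1}=\frac12\bar\psi$, $dy^{0,1}=\frac12\bar\phi$ and $(dy')^{0,1}=\frac12\bar\phi'$. For constant $u\in V$ and $u'\in U$ this gives
\begin{align}
D_0f^c&=0,\notag\\
D_0u&=s'(x_0)\,f^0\wedge u_E+\sum_{c=1}^kf^c\wedge S_cu,\label{DV}\\
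D_0u'&=\kappa\,\tau\wedge u'+\kappa\sum_{j=1}^5f^{k+j}\wedge R_ju'.\label{DU}
\end{align}

Let $\Omega_0$ be the wedge product of all components of $\psi,\phi,\phi'$. Only the traces of the matrices in \eqref{struct} contribute to $\dbar\Omega_0$. We have $\tr S_0=l$, while $S_1,\dots,S_k$ and the $R_j$ are traceless. Therefore
$$\dbar\Omega_0=-\pi i\,\big(l\,s'(x_0)f^0+3\kappa\tau\big)\wedge\Omega_0.$$
The form $\Omega=e^{2\pi i\,l\,s(x_0)}\Omega_0$ is well defined on $M$, has constant length, and satisfies $\dbar\Omega=-3\pi i\kappa\,\tau\wedge\Omega$. Every $(n,q)$-form is $\gamma\wedge\Omega$ for a unique $(0,q)$-form $\gamma$, and
$$\dbar(\gamma\wedge\Omega)=\pi i\,(D\gamma)\wedge\Omega,\qquad D=D_0-3\kappa\,\tau\wedge.$$
So $\gamma\wedge\Omega$ is $\dbar$-closed exactly when $D\gamma=0$. It is harmonic for $g_\rho$ exactly when
\begin{equation}\label{system}
D\gamma=0,\qquad D^*\gamma=0.
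\end{equation}

\section{Harmonic analysis on $M$}\label{harm}

We lift forms to $\R^{2n}$ and write them in the coframe above. Their coefficients are periodic in $(y',z')$. Coefficients that do not depend on $(y',z')$ are periodic in $(y,z)$. We shall expand in the characters
$$\chi'=e^{2\pi i(m'\cdot y'+p'\cdot z')},\qquad\chi=e^{2\pi i(m\cdot y+p\cdot z)},$$
where $m',p'\in\Z^3$ and $m,p\in\Z^{l+r}$. From $dz=\theta+\Sigma(x)dy$ and $\theta^{0,1}=\frac i{8\pi}H^{-1}\bar\phi$, and the analogous formulas for $z'$, we get
\begin{equation}\label{char}
D_0\chi=\chi\cdot\Big(m+\Sigma(x)p+\frac i{4\pi}H^{-1}p\Big),\qquad
D_0\chi'=\chi'\cdot\Big(m'+R(x,y)p'+\frac i{4\pi\kappa}p'\Big).
\end{equation}

Let $\xi$ be the first bracket in \eqref{char} plus any constant real vector of $V$, and let $\xi'$ be the second bracket. We compute $D_0\xi$ from \eqref{DV}. Differentiating the coefficients $\Sigma(x)p$ has the effect of replacing $u=\xi$ there by $\xi+\frac1{2\pi i}H^{-1}p$. This is the complex conjugate vector $\bar\xi\in V$. The same happens for $\xi'$, so
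\begin{align}
D_0\xi&=s'(x_0)\,f^0\wedge\bar\xi_E+\sum_{c=1}^kf^c\wedge S_c\bar\xi,\label{Dxi}\\
D_0\xi'&=\kappa\,\tau\wedge\bar\xi'+\kappa\sum_{j=1}^5f^{k+j}\wedge R_j\bar\xi'.\label{Dxi'}
\end{align}

The next lemma converts these formulas into a rank condition on the Fourier modes of a closed form. No metric is involved.

\begin{lem}\label{rank}
Let $W\oplus Y\oplus Z$ be a splitting of the space of $(0,1)$-forms with constant coefficients. Let $\xi$ be a smooth $Y$-valued function on $\R^{2n}$ with
$$D_0\xi=\sum_i g^i\wedge\eta_i,$$
where the $g^i\in W$ are linearly independent and the $\eta_i$ are $Y$-valued. Let $\gamma\not\equiv0$ be a smooth function with values in $\Lambda^q(W\oplus Y)\otimes\Lambda^jZ$, where $q\le2$. Let $\nabla=D_0+\mu\wedge$ for a constant $(0,1)$-form $\mu$. Suppose that $\nabla$ preserves the $Y$-degree of each homogeneous component of $\gamma$, and that
$$\xi\wedge\gamma+\nabla\gamma=0.$$
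Then there is a non-empty open set at each point of which either $\xi=0$, or $\xi$ and the $\eta_i$ span a space of dimension at most $q$.
\end{lem}

\begin{proof}
Let $\gamma_d$ be the component of $\gamma$ of $Y$-degree $d$, and take $d$ maximal with $\gamma_d\not\equiv0$. Then $\xi\wedge\gamma_d=0$ and $\nabla\gamma_d=-\xi\wedge\gamma_{d-1}$. Applying $\nabla$ to the first equation gives
$$0=D_0\xi\wedge\gamma_d-\xi\wedge\nabla\gamma_d=D_0\xi\wedge\gamma_d.$$

Work at a point where $\gamma_d\neq0$ and $\xi\neq0$. Taking a coefficient with respect to a basis of $\Lambda^jZ$, we get a non-zero $b\in\Lambda^q(W\oplus Y)$ with $\xi\wedge b=D_0\xi\wedge b=0$. Hence $q\geq1$ and $b=\xi\wedge b'$. In the exterior algebra of $W\oplus(Y/\C\xi)$ we have $b'\neq0$ and $D_0\xi\wedge b'=0$.

In this quotient, the rank of the $2$-form $D_0\xi$ is twice the dimension of the span of the $\eta_i$. If $q=1$, the $2$-form vanishes. If $q=2$, it is divisible by the $1$-form $b'$, so its rank is at most $2$. In both cases the $\eta_i$ span at most $q-1$ dimensions modulo $\xi$.
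\end{proof}

\begin{prop}\label{indep}
If $\gamma$ is a $(0,2)$-form on $M$ with $D\gamma=0$, its coefficients do not depend on $(y',z')$.
\end{prop}

\begin{proof}
The operator $D$ commutes with translations in $(y',z')$. So each term $\chi'\gamma'$ of the Fourier series of $\gamma$ is $D$-closed, that is, $\xi'\wedge\gamma'+D\gamma'=0$. The coefficients of $\gamma'$ do not depend on $(y',z')$, and on such forms $D$ preserves the $U$-degree.

Suppose $(m',p')\neq0$ and $\gamma'\not\equiv0$. Then $\xi'$ vanishes nowhere. Apply Lemma \ref{rank} with $Y=U$, $Z=0$, $\nabla=D$, and $W$ spanned by $V$ and all the $f^c$. By \eqref{Dxi'}, the vectors $\bar\xi',R_1\bar\xi',\dots,R_5\bar\xi'$ span at most two dimensions at some point. But $I,R_1,\dots,R_5$ span all complex symmetric matrices, so these vectors span $\C^3$. This is a contradiction.
\end{proof}

\section{Solving the system of PDEs}\label{solve}

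We treat separately the cases in which $X(\cL)$ does not, and does, contain a matrix of rank one.

\subsection{Solving the case with no matrix of rank one}

\begin{prop}\label{vanish}
If $X(\cL)$ contains no matrix of rank one, then every $\dbar$-closed $(n,2)$-form on $M$ is zero. In particular $h^{n,2}=0$ for every Hermitian metric.
\end{prop}

\begin{proof}
Suppose there is a non-zero $D$-closed $(0,2)$-form. By Proposition \ref{indep}, its components of each $U$-degree are closed, and so are their Fourier modes in $(y,z)$. Hence there is a non-zero closed form $\chi\gamma$ on $\R^{2n}$, of some $U$-degree $j\in\{0,1,2\}$, where the coefficients of $\gamma$ depend only on $(x,t)$. By \eqref{char} it satisfies $\xi\wedge\gamma+\nabla\gamma=0$, where
$$\xi=m+(j-3)\kappa\tau+\Sigma(x)p+\frac i{4\pi}H^{-1}p,\qquad\nabla=D_0-j\kappa\,\tau\wedge.$$
By \eqref{DV} and \eqref{DU}, $\nabla$ preserves the $V$-degree on forms of $U$-degree $j$ whose coefficients depend only on $(x,t)$.

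The $E$-component of $\xi$ is
$$\xi_E=m_E+(j-3)\kappa\tau+\Big(s+\frac i{4\pi}\Big)H_E^{-1}p_E+\sum_{c=1}^kx_c\Sigma_cp_A.$$
Regard it as a polynomial in $(s,x_1,\dots,x_k)$. Its value at the complex point $o=(-\frac i{4\pi},0,\dots,0)$ is $m_E+(j-3)\kappa\tau$, which is non-zero by (D3). The map $(s(x_0),x_1,\dots,x_k)$ is open on the dense open set where $s'(x_0)\ne0$. So the conditions $s'(x_0)\neq0$ and $\xi_E\neq0$ hold on a dense open set.

Apply Lemma \ref{rank} with $Y=V$, $Z=U$, $q=2-j$, and $W$ spanned by all the $f^c$. By \eqref{Dxi}, there is a non-empty open set on which $s'(x_0)\neq 0$, $\xi_E\neq0$, and
$$\dim\operatorname{span}\{\bar\xi_E,\ S_1\bar\xi,\dots,S_k\bar\xi\}\le2-j.$$
The projection $V\to A$ kills the non-zero vector $\bar\xi_E$ and maps the other vectors to the columns of $X(\bar\xi_E)=\overline{X(\xi_E)}$. Since $X$ is injective,
$$1\le\rank X(\xi_E)\le1-j$$
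on this open set. Thus $j=0$, and the $2\times2$ minors of $X(\xi_E)$ vanish for an open set of real values of $(s,x_1,\dots,x_k)$. They are polynomials, so they also vanish at $o$. Then $X(m_E-3\kappa\tau)$ has rank one, contrary to the hypothesis.
\end{proof}

\subsection{Solving the case with a matrix of rank one}

Here \eqref{system} reduces to an ordinary differential equation. Let $\cD=\frac1{2\pi i}\frac d{dx}$, a symmetric operator on $C^\infty(\R/\Z)$.

\begin{lem}\label{ode}
For either choice of $s$ in (D4), there are $\lambda>0$ and a non-zero $\zeta\in C^\infty(\R/\Z)$ with
$$\cD(\cD+s')\zeta=-\lambda\zeta.$$
\end{lem}

\begin{proof}
If $s'=-2$, take $\zeta=e^{2\pi ix}$ and $\lambda=1$.

Let $s'=4\cos2\pi x$. The operator $\cD(\cD+s')$ preserves the space of series $\zeta=\sum_{j\geq1}\zeta_je^{2\pi ijx}$. It acts by $\zeta_j\mapsto j(j\zeta_j+2\zeta_{j-1}+2\zeta_{j+1})$, where $\zeta_0=0$. With respect to the norm $\sum|\zeta_j|^2/j$ it is symmetric, with quadratic form
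$$\sum_{j\geq1}j|\zeta_j|^2+4\operatorname{Re}\sum_{j\geq1}\zeta_j\bar\zeta_{j+1}.$$
This form is closed and bounded below on $\{\sum j|\zeta_j|^2<\infty\}$, and this domain embeds compactly. So its minimum on the unit sphere is attained at an eigenfunction, which is smooth because it solves the differential equation. The form equals $-1$ at $(\zeta_j)=(1,-1,0,\dots)$, so the eigenvalue is negative.
\end{proof}

For $\xi\in E$, put
$$\sigma(\xi)^2=\sum_{c=1}^k|S_c\xi|^2=\tr\big(X(\xi)^TH_A\overline{X(\xi)}\big).$$

\begin{prop}\label{exist}
Suppose that $N$ distinct vectors $\xi\in\cL$ satisfy $\rank X(\xi)=1$ and have the same values of $|\xi|$ and $\sigma(\xi)$. Then $h^{n,2}\geq N$ for one of the metrics $g_\rho$.
\end{prop}

\begin{proof}
Fix one such $\xi$. Write $S_c\xi=w_cv$ for $1\le c\le k$, with $v\in A$ and the $w_c$ real, and let $w=\sum w_cf^c\in F$. Then $\sigma(\xi)=|v||w|>0$. Let $m=\xi+3\kappa\tau\in\Z^l$ and $\chi=e^{2\pi im\cdot y}$, which is a function on $M$.

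Let $\delta$ be the antiderivation that kills functions and the $f^c$, and satisfies $\delta u=\sum_{c=1}^kf^c\wedge S_cu$ for $u\in V$. Put $T=\xi\wedge+\,\delta$. Let $b$ be a form with no factor from $U$ whose coefficients depend only on $x_0$. By \eqref{DV} and \eqref{char},
\begin{equation}\label{mode}
D(\chi b)=\chi\big(Tb+f^0\wedge(\cD+s'\deg_E)b\big),
\end{equation}
where $\deg_E$ counts the factors from $E$.

\smallskip
\emph{An eigenvector.} For real $v'\in A$ and $w'=\sum w'_cf^c\in F$,
$$T(v'+w')=\xi\wedge v'+\sum_{c=1}^k(w_c'\xi-S_cv')\wedge f^c\ \in\ E\wedge(A\oplus F).$$
Using \eqref{S} and $\langle\xi,S_cv'\rangle=w_c\langle v,v'\rangle$, we find
$$|T(v'+w')|^2=(|\xi|^2+1)|v'|^2+|\xi|^2|w'|^2-2\langle v,v'\rangle\langle w,w'\rangle.$$
The symmetric operator on $A\oplus F$ defined by this quadratic form preserves the span of $v$ and $w$. In the basis $v/|v|,\,w/|w|$ it has matrix
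$$\begin{pmatrix}|\xi|^2+1&-\sigma(\xi)\\-\sigma(\xi)&|\xi|^2\end{pmatrix}.$$
Let $\Lambda>0$ be the larger eigenvalue of this matrix, and let $\beta\in\operatorname{span}\{v,w\}$ be a corresponding eigenvector. Then
\begin{equation}\label{eig}
\langle T\beta,Tb\rangle=\Lambda\langle\beta,b\rangle\qquad(b\in A\oplus F).
\end{equation}
With $\zeta=\zeta(x_0)$ and $\lambda$ from Lemma \ref{ode}, define
$$\gamma=\chi\big(\zeta\,T\beta+(\cD+s')\zeta\cdot f^0\wedge\beta\big),\qquad\rho=\Lambda/\lambda.$$
The form $\gamma$ is non-zero because $T\beta\neq0$. We show that it solves \eqref{system} for $g_\rho$.

\smallskip
\emph{The first equation.} We have $T^2\beta=\delta\xi\wedge\beta+\delta^2\beta$. The first term vanishes because $\delta\xi=w\wedge v$. The second vanishes because $\delta w=0$ and, by \eqref{S},
$$\delta^2v=-\sum_{c,c'}f^c\wedge f^{c'}\wedge S_{c'}S_cv=0.$$
Since $T\beta$ has $E$-degree one, \eqref{mode} gives
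$$D\gamma=\chi\big(\zeta\,T^2\beta+(\cD+s')\zeta\cdot f^0\wedge T\beta-(\cD+s')\zeta\cdot f^0\wedge T\beta\big)=0.$$

\smallskip
\emph{The second equation.} The vector fields dual to $dx,dt,dy,\theta,dy',\theta'$ are divergence free, have constant inner products, and preserve the space of functions $\chi\cdot C^\infty(x_0)$. The operator $D$ is a combination of these fields with constant matrix coefficients, plus a term of order zero depending only on $x_0$. So $D^*$ has the same shape, and $D^*\gamma$ is $\chi$ times a $1$-form with coefficients depending only on $x_0$. It is therefore enough to show that $\gamma$ is $L^2$-orthogonal to $D(\chi b)$ for every such $1$-form $b$.

The form $\gamma$ takes values in $(E\oplus\C f^0)\wedge(A\oplus F)$. If $b$ takes values in $E\oplus\C f^0$, then by \eqref{mode} $D(\chi b)$ takes values in $\Lambda^2E\oplus(f^0\wedge E)\oplus(F\wedge A)$. If $b$ takes values in the span of $U$ and the $f^{k+j}$, every term of $D(\chi b)$ has a factor from that span. In both cases $D(\chi b)$ is pointwise orthogonal to $\gamma$.

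Finally, if $b$ takes values in $A\oplus F$, then $D(\chi b)=\chi(Tb+f^0\wedge\cD b)$. By \eqref{eig} and integration by parts, the $L^2$ product is a constant multiple of
$$\int_0^1\big(\Lambda\zeta+\rho\,\cD(\cD+s')\zeta\big)\langle\beta,b\rangle\,dx_0=0.$$

\smallskip
The number $\rho$ depends on $\xi$ only through $|\xi|$ and $\sigma(\xi)$. So our $N$ vectors give harmonic forms for the same metric. They have distinct characters $\chi$, and hence are linearly independent.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat}, there is an integer polynomial $P$ such that $a\in\mathcal S$ if and only if $P(a,\cdot)$ has an integer zero. Introduce a new unknown for each intermediate product in $P$. This replaces $P=0$ by a system of equations of degree at most two in integer unknowns $u_2,\dots,u_N$. We arrange that $a$ occurs only in the equation $u_2=a$, and that $u_{N-1}$ and $u_N$ do not occur at all.

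Put $u_1=1$. Each equation is then a homogeneous linear condition on the matrix $m=uu^T$. Add the linear conditions $m_{1i}=m_{i1}$, and write $(Q,m)=\tr(Q^Tm)$. We obtain integer $N\times N$ matrices $Q_1,\dots,Q_d$, with $N$ and $d$ independent of $a$, such that the integer matrices $m$ with
\begin{equation}\label{dioph}
\rank m=1,\qquad m_{11}=1,\qquad(Q_j,m)=0\quad(1\le j\le d)
\end{equation}
are exactly the matrices $uu^T$ with $u$ a solution. Let $Q_0$ be the matrix with $(Q_0,m)=m_{11}$.

\smallskip
\emph{The data.} Let $r=k=N+2d+2$. We regard $N\times N$ matrices as $k\times k$ matrices supported in the upper left block. Let $K_0,\dots,K_d$ be diagonal matrices, each with two entries equal to $1$ and the rest zero, whose supports are disjoint and lie in the lower right block.

Let the $X_\alpha$ be the $k^2$ matrix units. Then $E$ is the space of $k\times k$ matrices, $X(\xi)=H_E\xi$, and the $G_{ic,i'c'}$ are the entries of $H_E$. Define a linear operator on $E$ by
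$$Bm=\sum_{j=0}^d\Big((Q_j,m)K_j+(K_j,m)Q_j+K_jm^TQ_j+Q_jm^TK_j\Big).$$
Its entry in position $(ic,i'c')$ is the sum over $(K,Q)=(K_j,Q_j)$ of
$$K_{ic}Q_{i'c'}+Q_{ic}K_{i'c'}+K_{ic'}Q_{i'c}+Q_{ic'}K_{i'c}.$$
So $B$ is a symmetric integer matrix whose entries are unchanged when $c$ and $c'$ are exchanged. Let $\|B\|$ be the sum of the absolute values of its entries, and put
$$\varepsilon=\frac1{\pi\|B\|},\qquad H_Em=m+\varepsilon Bm+2\varepsilon^2m_{11}Q_0,\qquad\tau=K_0,\qquad\kappa=\frac\varepsilon3.$$
Then $H_E$ is positive definite and (D1)--(D3) hold. We take $s$ to be periodic, and let $J_a$ be the resulting almost complex structure.

The $X_\alpha$ and $\tau$ do not depend on $a$, so neither does $(M,\omega_1)$. The entries of $H$ and the number $\kappa$ lie in $\Q(\pi)$ and are computed from $a$. So $J_a$ has the form stated in the theorem.

The elements of $\cL$ are the matrices $\xi=m-\varepsilon K_0$ with $m$ integral. Since $BK_0=2Q_0$,
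\begin{equation}\label{Xxi}
X(\xi)=m+\varepsilon(Bm-K_0)+2\varepsilon^2(m_{11}-1)Q_0.
\end{equation}

\smallskip
\emph{Proof of (i).} Suppose that \eqref{Xxi} has rank one. Its $2\times2$ minors are integer polynomials in the transcendental number $\varepsilon$, so they vanish identically. Setting $\varepsilon=0$ gives $\rank m\le1$. The lower right block of \eqref{Xxi} is affine in $\varepsilon$, with linear coefficient
$$(m_{11}-1)K_0+\sum_{j=1}^d(Q_j,m)K_j.$$
The $\varepsilon^2$ terms of the minors of this block show that this coefficient has rank at most one. A non-zero combination of the $K_j$ has rank at least two. Hence $m_{11}=1$ and $(Q_j,m)=0$ for $j\geq1$. The upper left block of $m$ then satisfies \eqref{dioph}, so $a\in\mathcal S$. Thus Proposition \ref{vanish} applies whenever $a\notin\mathcal S$.

\smallskip
\emph{Proof of (ii).} Let $u$ be a solution and $m=uu^T$. Then $Bm=K_0$, so $X(\xi)=m$ has rank one. Since $K_jQ_j^T=0$, we have
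$$H_A^{-1}=\Big(\sum_cG_{ic,i'c}\Big)_{i,i'}=kI+2\varepsilon^2Q_0.$$
Writing $\|u\|$ for the Euclidean norm and using $u_1=1$, we get
$$|\xi|^2=(\xi,X(\xi))=\|u\|^4,\qquad\sigma(\xi)^2=\|u\|^2\Big(\frac{\|u\|^2-1}k+\frac1{k+2\varepsilon^2}\Big).$$
Both depend only on $\|u\|$. The coordinates $u_{N-1},u_N$ are free, and the number of integer points on a circle centred at the origin is unbounded. By Proposition \ref{exist}, $h^{n,2}$ is unbounded on the metrics $g_\rho$.

The equality $h^{n,2}=h^{0,n-2}$ is Serre duality. This completes the proof. \qed

\subsection{Proof of Theorem \ref{rational}}

To take $s$ linear we need $H_E^{-1}$ to be integral. So the equations can no longer be imposed through a transcendental parameter, and we build them into the span of the $X_\alpha$ instead.

Let $P=P(q_0,\dots,q_b)$. The cases where $P$ is constant or $b=0$ can be decided by inspection and replaced by fixed examples, so we exclude them. Let $P_j$ be obtained from $P$ by exchanging $q_0$ and $q_j$, and put
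$$P'=(q_1^2-2q_0^2)\prod_{j=0}^bP_j^2,$$
a form of some even degree $2d$. If $P$ has a non-trivial rational zero, then $P'$ has an integer zero with $q_0$ odd. Otherwise $P'$ has no rational zero with $q_0\neq0$.

\smallskip
\emph{A space of matrices.} Index the rows and columns of a $k\times k$ matrix by the monomials of degree $d$, starting with $q_0^d$, followed by nine further indices. Let $\cE_0$ be the space of real symmetric matrices $m$ such that $m_{\mu\mu'}=\ell(\mu\mu')$ for all monomials $\mu,\mu'$ of degree $d$, where $\ell$ is some linear functional on forms of degree $2d$ with $\ell(P')=0$.

If $q$ is a real zero of $P'$ and $u'\in\R^9$, then the vector $u=((\mu(q))_\mu,u')$ satisfies $uu^T\in\cE_0$. Conversely, by the standard quadratic equations of the Veronese variety, a rational matrix in $\cE_0$ of rank one with $m_{11}\neq0$ gives a rational zero of $P'$ with $q_0\neq0$.

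Call a subspace rational if it is spanned by rational matrices. Let $\cE$ be the largest rational subspace of $\cE_0$ that is spanned by matrices $uu^T$ with $u$ real. It exists because both properties pass to sums. To compute it, start from $\cE_0$ and repeat the following step until the dimension stops dropping: take the span of the matrices $uu^T$ in the current space, and then the largest rational subspace of that span. Each step is effective, by Tarski's decision procedure and linear algebra over a number field.

The space $\cE$ contains every $uu^T\in\cE_0$ with $u$ rational. It also contains the two Galois conjugate matrices given by $q=(1,\pm\sqrt2,0,\dots,0)$ and $u'=0$, since they span a rational subspace. Their average is an integer matrix with $m_{11}=1$. So we can choose a basis $Y_1,\dots,Y_l$ of the lattice of integer matrices in $\cE$ with $m_{11}$ even, such that $\frac12Y_1$ is an integer matrix with $m_{11}=1$.

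\smallskip
\emph{The data.} Take a basis of $\cE$ consisting of matrices $uu^T$, and sum the tensors $u^{\otimes4}$ over it. The result is a totally symmetric tensor $\sum C_{\alpha\alpha'}Y_\alpha\otimes Y_{\alpha'}$ with $C$ positive definite. Total symmetry is a rational linear condition on $C$, and positivity is an open condition. Hence there is an integer matrix $C$ with both properties, and it can be found by enumeration. Put
$$X_\alpha=\sum_{\alpha'}C_{\alpha\alpha'}Y_{\alpha'},\qquad H_E=C^{-1},\qquad\tau=(1,0,\dots,0),\qquad\kappa=\tfrac16,\qquad s(x)=-2x.$$
Then $G=\sum C_{\alpha\alpha'}Y_\alpha\otimes Y_{\alpha'}$, so (D2) holds, and (D3) and (D4) are clear. Also $X(\xi)=\sum\xi_\alpha Y_\alpha$. Therefore $X(\cL)$ is the set of integer matrices in $\cE$ with $m_{11}$ odd.

To obtain (D1), keep only a maximal linearly independent set of rows of the block matrix $(X_1|\cdots|X_l)$. This preserves (D2), the independence of the $X_\alpha$, and the rank of every $X(\xi)$.

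\smallskip
\emph{Conclusion.} If $P$ has no non-trivial rational zero, then $X(\cL)$ contains no matrix of rank one, and (i) follows from Proposition \ref{vanish}.

Otherwise, fix an integer zero $q$ of $P'$ with $q_0$ odd. Let $u'$ range over the integer points of $[-L,L]^9$. This gives at least $L^9$ distinct $\xi\in\cL$ with $\rank X(\xi)=1$. The numbers $|\xi|^2$ and $\sigma(\xi)^2$ are fixed polynomials in $u'$ of degree at most four with rational coefficients, so the pair takes $O(L^8)$ values. As $L\to\infty$, the largest number of vectors sharing one value tends to infinity. Proposition \ref{exist} now gives (ii), since the metrics $g_\rho$ are left-invariant. \qed

\end{document}
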